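\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\usepackage[a4paper,margin=20mm]{geometry}

\newcommand{\eps}{\varepsilon}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\IP}{{\mathbb P}}
\newcommand{\IE}{{\mathbb E}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\cS}{{\mathcal S}}
\DeclareMathOperator{\Cov}{Cov}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{remark}[theo]{Remark}

\title{The optimal one-site bound for the discrete Bak--Sneppen model on arbitrary graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the stationary probability that a given vertex has fitness one in the discrete Bak--Sneppen model on a finite connected graph. Popov and Volkov bounded it by $C_d\,p\ln(1/p)$ when the degrees are at most~$d$ and $p$ is small. We show that the optimal bound is $1-(1-p)\theta(p)=2p+O(p^2)$, where $\theta(p)$ is the survival probability of the threshold contact process on a half-line. No assumption on the degrees is needed. The bound holds for all graphs when $p$ is small, and for all but finitely many graphs for each~$p$ below the critical value of~$\Z$. Long paths show that neither the bound nor this range can be improved. In the same range, we prove that on every connected graph of bounded degree the upper tail of the density of ones is exponentially small in the number of vertices. This answers two questions of Popov and Volkov.
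\\[.3cm]\textbf{Keywords:} Bak--Sneppen model, threshold contact process, duality.
\\[.3cm]\textbf{MSC2020 subject classifications:} 60J20, 60K35, 82C22
\end{abstract}

\section{Introduction and main results}
\label{s_intro}
In the evolution model of Bak and Sneppen~\cite{BS}, every vertex of a cycle carries a \emph{fitness} in $[0,1]$, and at each step the least fit vertex and its neighbours receive new independent uniform fitnesses. See~\cite{H} for recent work on its stationary state.

Barbay and Kenyon~\cite{BK} proposed a \emph{discrete} version, which makes sense on any graph. Let $G$ be a finite connected simple graph with $n=|G|\ge2$ vertices, let $N[x]$ consist of~$x$ and its neighbours, and fix $p\in(0,1)$ and $q=1-p$. A configuration is an element $\eta\in\{0,1\}^G$. At each step, a vertex~$x$ is chosen uniformly among those of smallest fitness, and the fitnesses on~$N[x]$ are redrawn as independent Bernoulli($p$) variables. We write $\pi^d$ for the stationary law of this chain. In the continuous-time version, each vertex of smallest fitness triggers such an update at rate~$1$; its stationary law is~$\pi^c$.

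On the cycle, Meester and Znamenski~\cite{MZ} proved that the zeros keep a positive density as $n\to\infty$ if $p$ is small, and Volkov~\cite{V} proved that they do not if $p>0.42$. For general graphs, Popov and Volkov~\cite[Theorem~1.2]{PV} showed that if all degrees are at most~$d$ and $p\le p_0(d)$, then
\begin{equation}
\label{eq_PV}
\pi(\eta:\eta_x=1)\le C_d\,p\ln p^{-1}\qquad\text{for } x\in G,\ \pi\in\{\pi^c,\pi^d\}.
\end{equation}
They asked whether the logarithm is necessary. Our aim is to remove the logarithm, the bound on the degrees and the smallness of~$p$, and to find the best possible right-hand side.

The answer involves the \emph{threshold contact process}. This is a random set of vertices in which each element is deleted at rate~$p$, and each vertex having at least one neighbour in the set is added at rate~$q$. Let $\theta=\theta(p)$ be the probability that this process survives forever on the half-line $\{1,2,\dots\}$ when started from~$\{1\}$, and put
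\[
g(p):=1-q\,\theta(p).
\]
Let $p_c$ be the supremum of those~$p$ for which the process on~$\Z$, started from one site, survives with positive probability. We have $p_c>0$ by comparison with the ordinary contact process. Also $p_c\le\frac12$, since each end of the set advances by one at rate~$q$ and retreats at rate~$p$. The same number is critical for the survival of zeros in the Bak--Sneppen dynamics on~$\Z$ (Remark~\ref{r_pc}), and simulations suggest $p_c\approx0.36$, see~\cite{BK,V}.

For $p<p_c$ one has $\theta(p)>0$ (Lemma~\ref{l_line}). For $p\ge p_c$ the process on~$\Z$ dies out, so that $\theta(p)=0$. At $p=p_c$ this is a case of the theorem of Bezuidenhout and Gray~\cite{BG} on the extinction of critical attractive spin systems, which we use for this one value of~$p$ only.

Our main result is the following.
\begin{theo}
\label{t_main}
For every $p<p_c$ there is $n_0(p)$ such that, for all finite connected graphs~$G$ with $|G|\ge n_0(p)$ and all $x\in G$,
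\[
\pi^d(\eta:\eta_x=1)\le g(p)-\frac{pq\,\theta(p)}{2|G|}<g(p)
\qquad\text{and}\qquad
\pi^c(\eta:\eta_x=1)\le g(p)+\frac{p}{|G|}.
\]
There is an absolute constant $p_0>0$ such that one can take $n_0(p)=2$ for all $p\le p_0$.
\end{theo}

Both the function~$g$ and the range of~$p$ are optimal.
\begin{theo}
\label{t_sharp}
For every $p\in(0,1)$, and for $\pi=\pi^d$ as well as $\pi=\pi^c$,
\[
\lim_{n\to\infty}\ \max_{G:\,|G|=n}\ \max_{x\in G}\ \pi(\eta:\eta_x=1)=g(p),
\]
where $G$ runs over connected graphs. The limit is the same if $G$ is required to be a path. In particular, $\sup_{G,x}\pi(\eta:\eta_x=1)<1$ if and only if $p<p_c$.
\end{theo}

Let $g_d(p)$ be the supremum of $\pi^d(\eta:\eta_x=1)$ over graphs of maximal degree at most~$d$, as in~\cite{PV}. The two theorems determine it exactly for small~$p$:
\[
g_d(p)=g(p)\qquad\text{for all } 2\le d\le\infty\text{ and } p\le p_0 .
\]
We also find the first-order behaviour at each vertex of each graph.
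\begin{theo}
\label{t_small}
There is an absolute constant~$C$ such that for all $p\in(0,1)$, all finite connected graphs~$G$ and all $x\in G$,
\[
\Big|\pi^c(\eta:\eta_x=1)-\Big(1+\frac1{\deg x}\Big)p\Big|\le Cp^2
\qquad\text{and}\qquad
\pi^d(\eta:\eta_x=1)\le 2p+Cp^2 .
\]
Moreover, $g(p)=2p+O(p^2)$ as $p\to0$.
\end{theo}

\begin{remark}
For each $p\in(p_0,p_c)$, Theorem~\ref{t_main} leaves out finitely many graphs. We expect that $\pi^d(\eta:\eta_x=1)\le g(p)$ for these graphs too, but we have not proved it. Nor do we know whether the term $p/|G|$ in the bound for~$\pi^c$ can be dropped. The proof does not give numerical values of $p_0$ and~$n_0$.
\end{remark}

We turn to the density of ones, $\bar\eta=|G|^{-1}\sum_x\eta_x$. For small~$p$ and bounded degrees, \cite[Theorem~1.4]{PV} bounds the probability that $\bar\eta$ exceeds a multiple of $1/\ln p^{-1}$ by a multiple of $|G|^3e^{-\ell}$, provided that $G$ is covered, with bounded overlap, by suitable paths of length at least~$\ell$. The case of other graphs is posed there as an open problem. It turns out that no such cover is needed.

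\begin{theo}
\label{t_density}
For every $p<p_c$, $d\ge2$ and $h>0$ there are $C,c>0$ with the following property. If $G$ has a spanning tree of maximal degree at most~$d$, then
\[
\pi\big(\eta:\bar\eta>g(p)+h\big)\le Ce^{-c|G|}\qquad\text{for }\pi\in\{\pi^c,\pi^d\}.
\]
\end{theo}
Here some restriction on the graph is unavoidable, see Remark~\ref{r_star}.

The proofs start from Bandt's thinning relation~\cite{B} between the absorbed Bak--Sneppen dynamics and a contact process. We show that it extends to an exact description of the stationary laws. Duality then gives $\pi^c(\eta:\eta_x=0)\ge q\theta$ up to an error, and most of the work goes into proving that this error is $o(1/|G|)$ on every graph. Since $\pi^d$ is essentially $\pi^c$ weighted by the number of zeros, passing to~$\pi^d$ gains a term of order $1/|G|$, which outweighs the error.

Several tools come from the theory of the ordinary contact process. The one-dimensional estimates are versions of results of Durrett~\cite{D} and Durrett and Griffeath~\cite{DG}. Making a process meet its dual on a segment, using either a long segment or a large star, and splitting a tree recursively are ideas of Mountford, Mourrat, Valesin and Yao~\cite{MMVY} and of Schapira and Valesin~\cite{SV}. One difference matters here: in the present model a star sustains the infection only for a time polynomial in its size, and we need the exponent to exceed one.

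Constants $c,C$ are positive, may change from line to line, and never depend on the graph. Section~\ref{s_prelim} sets up the graphical construction, Section~\ref{s_strip} contains the one-dimensional estimates, and Section~\ref{s_dual} treats general graphs. Theorems~\ref{t_main}--\ref{t_small} are proved in Section~\ref{s_proofs} and Theorem~\ref{t_density} in Section~\ref{s_density}. The appendix derives the formulas for $\pi^c$ and~$\pi^d$.

\section{Preliminaries: the graphical construction, thinning and pieces}
\label{s_prelim}

\subsection{Graphical representation}
Attach to the vertices independent Poisson processes on~$\R$ of two kinds of \emph{marks}: \emph{spreads}, at rate~$q$, and \emph{cures}, at rate~$p$. A spread of~$v$ at time~$t$ creates arrows from $(v,t)$ to $(u,t)$ for all $u\sim v$. An \emph{infection path} follows arrows and moves forward along time lines without meeting cures. We write $(u,s)\to(v,t)$ if such a path leads from $(u,s)$ to $(v,t)$.

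An event is \emph{increasing} if it is preserved by adding spreads and deleting cures. The probability of such an event is non-increasing in~$p$, and increasing events are positively correlated (the Harris inequality).

Following infection paths forward gives the \emph{all-neighbour contact process}: an infected vertex~$v$ infects all of $N[v]$ at rate~$q$ and recovers at rate~$p$. Following them backward gives the \emph{dual}
\[
A^B_s:=\{v:\ (v,-s)\to(u,0)\text{ for some }u\in B\},\qquad B\subset G,\ s\ge0.
\]
A vertex leaves the dual at its cures, and joins it at its own spreads if one of its neighbours is present. Hence the dual is the threshold contact process. Let $\tau_B$ be its extinction time and $W_B=\bigcup_{s\ge0}A^B_s$ its \emph{range}; we write $\tau_x$, $W_x$ when $B=\{x\}$. In statements about the dual alone, ``time'' means the parameter~$s$. The \emph{descendants} of a point are the points reached from it by infection paths, in the direction in which time is being read. Descendants \emph{within} a subgraph use only paths in that subgraph.

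Modify the all-neighbour process as follows: when the last infected vertex is cured, the infected set is at once replaced by $N[v]$, for an independent uniform vertex~$v$. We call this a \emph{regeneration}. The resulting chain lives on nonempty sets and has a unique stationary law~$\mu$, since the state~$G$ is accessible from all others. Let $(\xi_t)_{t\in\R}$ be its stationary version; its past up to time~$t$ is independent of the later marks. Put
\[
\kappa:=p\,\mu(|\xi|=1),\qquad \rho_x:=\mu(x\in\xi),\qquad D_x:=\{x\notin\xi_0\}.
\]
Thus $\kappa$ is the mean number of regenerations per unit time. Two facts are immediate.
\begin{itemize}
\item[(O1)] If $u\in\xi_s$ and $(u,s)\to(v,t)$, then $v\in\xi_t$.
\item[(O2)] With probability at least $1-\kappa s$ there is no regeneration in $[-s,0]$, and then $\tau_x>s$ for all $x\in\xi_0$.
\end{itemize}
Suppose that the first mark after time~$0$ of each vertex of~$\xi_0$ is a cure and comes before time~$1$. Then a regeneration occurs in $(0,1]$. As $1-e^{-1}>\frac12$, we get
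\begin{equation}
\label{eq_reg}
\kappa\ge\IP[\text{a regeneration occurs in }(0,1]]\ge\IE_\mu\big[(p/2)^{|\xi|}\big]\ge\kappa/2 .
\end{equation}

\subsection{Thinning}
Identify a configuration~$\eta$ with its set of zeros, so that $\emptyset$ is the all-ones configuration. Let $\nu$ be the law of the set obtained from $\xi\sim\mu$ by keeping each element independently with probability~$q$. The next lemma is proved in Appendix~\ref{s_app}.

\begin{lem}
\label{l_thin}
Let $\beta:=\nu(\emptyset)-\kappa/n$. Then $0\le\beta\le\nu(\emptyset)=\IE_\mu[p^{|\xi|}]\le p$, and $\pi^c(\eta)=\nu(\eta)/(1-\beta)$ for all $\eta\ne\emptyset$. Moreover, $\pi^d\le n\pi^c$ and, with $\Sigma_x:=\sum_{y\in G}\Cov(1_{D_x},1_{D_y})$,
\begin{equation}
\label{eq_formulas}
\pi^c(\eta:\eta_x=0)=\frac{q\rho_x}{1-\beta},\qquad
\pi^d(\eta:\eta_x=0)=q\rho_x+q\,\frac{q\Sigma_x+(p-\kappa)\rho_x}{q\,\IE_\mu|\xi|+\kappa}.
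\end{equation}
\end{lem}

\subsection{Trials and pieces}
Let $U_1,\dots,U_N$ be disjoint sets of vertices. For each~$i$ and each $v\in U_i$, let an event of probability at least~$b$ be given, depending only on the marks of~$U_i$ at positive dual times. When the dual first meets~$U_i$, say at the vertex~$v$, we make a \emph{trial}. It succeeds if the subsequent marks of~$U_i$, shifted back to time~$0$, satisfy the event attached to~$v$. Ties at time~$0$ are broken by a fixed rule.

\begin{lem}
\label{l_trials}
For any initial set and any $M\ge1$, the probability that the dual meets at least~$M$ of the sets~$U_i$ and all trials fail is at most $(1-b)^M$.
\end{lem}
\begin{proof}
The time $S_i$ of the first visit to~$U_i$ is a stopping time for the filtration generated by the marks of~$U_i$ up to the current time, together with \emph{all} marks outside~$U_i$. In this filtration, the entrance vertex is known at time~$S_i$. So is the event that $U_i$ is the $j$-th set to be visited and the $j-1$ earlier trials fail. By the strong Markov property, the trial of~$U_i$ then fails with conditional probability at most $1-b$. Sum over~$i$ and use induction on~$j$.
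\end{proof}

Take the $U_i$ to be singletons, and let a trial succeed if the vertex has no cure for a time~$s$. This gives, for $m=1,2,\dots$,
\begin{equation}
\label{eq_easy}
\IP[|W_B|\ge m,\ \tau_B\le s]\le(ps)^m .
\end{equation}

\begin{lem}
\label{l_pieces}
Let $2\le k\le n$. The vertices of~$G$ can be partitioned into connected \emph{pieces} with at least~$k$ vertices each. Every piece consists of one vertex, its \emph{centre}, and of disjoint connected \emph{branches}, each having fewer than~$k$ vertices and containing a neighbour of the centre.
\end{lem}
\begin{proof}
Take a rooted spanning tree. While at least~$k$ vertices remain, choose a deepest vertex whose remaining subtree has at least~$k$ vertices, and cut this subtree off as a piece centred at that vertex. If anything is left at the end, it is connected and contains the parent of the last centre; add it to the last piece as one more branch.
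\end{proof}

\section{Infection paths on a strip}
\label{s_strip}
In this section and the next one, we fix $p_1<p_c$ and assume that $p\le p_1$. Constants depend only on~$p_1$.

On~$\Z$, infection paths are planar curves, and one may switch from one to another wherever they meet. Let $\cV(\ell,t)$ be the event that a path within the box $[1,\ell]\times[0,t]$ joins its bottom and top. Let $\cH(\ell,t)$ be the event that a path within the box leads from its left side to its right side. By reflection, a crossing from right to left is equally likely. Consequently these probabilities do not depend on the direction in which time is read. We will use the following gluing property.
\begin{itemize}
\item[(G)] If a box is crossed horizontally in both directions, then the starting point of any vertical crossing is joined to the endpoint of any other.
\end{itemize}
Indeed, either the two vertical crossings meet, or one of the horizontal crossings leads from the first to the second.

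Stronger estimates than the following are classical for the ordinary contact process~\cite{DG}. We include a proof of the weak form that we need.

\begin{lem}
\label{l_cross}
There is a constant $a\ge1$ such that for all integers $\ell\ge1$ and all $t\ge1$,
\[
\IP[\cV(\ell,t)^\complement]\le Cte^{-c\ell},\qquad \IP[\cH(\ell,a\ell^3)^\complement]\le Ce^{-c\ell}.
\]
\end{lem}
\begin{proof}
By monotonicity we may take $p=p_1$. We read time in the direction of the dual.

\emph{Step 1: the edge speed is positive.} This is the argument of~\cite{D}; see also \cite[Section~VI.2]{L}. In this step only, rescale time so that cures have rate~$1$ and spreads have rate $\lambda=q/p$. Let $r^B_t=\sup A^B_t$ and $r_t=r_t^{(-\infty,0]}$. By the subadditive ergodic theorem, $r_t/t$ converges a.s.\ to $\alpha(\lambda)=\lim\IE r_t/t\in[-\infty,\infty)$. Choose $\lambda'<\lambda$ for which the process started from~$\{0\}$ can survive. That process lies between $r_t$ and the left edge of $A_t^{[0,\infty)}$, whose speed is $-\alpha(\lambda')$. Hence $\alpha(\lambda')\ge0$.

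For an infinite set $B\subset(-\infty,j]$ we have
\[
r^{B\cup\{j+1\}}_t-r^B_t=\big(r^{\{j+1\}}_t-r^B_t\big)^+\ge\big(r^{\{j+1\}}_t-r^{(-\infty,j]}_t\big)^+=r^{(-\infty,j+1]}_t-r^{(-\infty,j]}_t,
\]
and the right-hand side has mean~$1$. Add extra spreads at rate~$h$, and retain only the first one that falls just to the right of the current edge. The last display shows that raising the rate by~$h$ raises $\IE r_t$ by at least $1-e^{-ht}$. Summing over small increments gives $\alpha(\lambda)\ge\alpha(\lambda')+\lambda-\lambda'>0$. We now return to the original time scale and call the speed $\alpha>0$.

\emph{Step 2: nearly straight paths.} Let $1/\zeta$ be a positive integer and $s_j=j\zeta t$ for $0\le j\le1/\zeta$. With probability tending to~$1$ as $t\to\infty$, the following three events occur:
\begin{itemize}
\item $|r_s-\alpha s|\le\zeta t$ for all $s\le t$;
\item for each~$j$, no path leads from $(-\infty,\alpha s_j-2\zeta t]$ at time~$s_j$ to $[\alpha t-\zeta t,\infty)$ at time~$t$;
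\item for each~$j\ge1$, no path traverses $[\alpha s_j-4\zeta t,\alpha s_j-2\zeta t]$ from left to right during $[s_{j-1},s_j]$.
\end{itemize}
For the first two this follows from the convergence of $r_t/t$. For the third, note that each step to the right has to wait for a spread, and $q\le1$. On these events, a path~$\gamma$ from $(-\infty,0]\times\{0\}$ to $(r_t,t)$ satisfies $|\gamma(s)-\alpha s|\le4\zeta t$ for all $s\le t$. By symmetry, any prescribed segment with velocity $\pm\alpha$ and duration~$t$ is thus followed by a path to within $o(t)$, with probability tending to~$1$.

Put $f(\ell,t)=\max\{\IP[\cH(2\ell,t)^\complement],\IP[\cV(\ell,2t)^\complement]\}$. We claim that $f(\ell,t)\to0$ when $t=4\ell/\alpha$ and $\ell\to\infty$. For $\cH(2\ell,t)$, follow the segment from $(-\ell,0)$ to $(3\ell,t)$. For $\cV(\ell,2t)$, take a broken line with velocities $\pm\alpha$ that bounces between $\ell/3$ and $2\ell/3$ over a time interval containing $[-t,3t]$. Prolong each leg at both ends, up to $\ell/4$ and $3\ell/4$. A bounded number of legs suffices. Paths following consecutive legs to within $\ell/100$ must cross, and together they give a vertical crossing.

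\emph{Step 3: changing the scale.} Glue vertical crossings of the boxes $[1,\ell]\times[jt,(j+2)t]$ by applying~(G) in the overlaps. For integers $M\ge1$ this gives
\begin{equation}
\label{eq_tall}
\IP[\cV(\ell,Mt)^\complement]\le3Mf(\ell,t).
\end{equation}
Next, take left-to-right crossings of $[j\ell+1,(j+2)\ell]\times[jt,(j+1)t]$ for $j=0,1,2$, and vertical crossings of $[j\ell+1,(j+1)\ell]\times[(j-1)t,(j+1)t]$ for $j=1,2$. They combine into one left-to-right crossing, so $\IP[\cH(4\ell,3t)^\complement]\le5f(\ell,t)$. Using two disjoint boxes in each case, we obtain $f(2\ell,6t)\le(36f(\ell,t))^2$.

By Step~2 there are $\ell_0,t_0\ge1$ with $36^2f(\ell_0,t_0)\le\frac12$, and then $f(2^k\ell_0,6^kt_0)\le2^{-2^k}$ for all~$k$. Given $\ell\ge\ell_0$, choose~$k$ with $2^k\ell_0\le\ell<2^{k+1}\ell_0$. Since $6^kt_0\le t_0\ell^3$, this bound and~\eqref{eq_tall} prove the lemma with $a=t_0$.
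\end{proof}

\begin{lem}
\label{l_line}
Read time in either direction, and let $\sigma_\ell$ be the lifetime of the descendants of $(1,0)$ within $[1,\ell]$. There are constants $c_0,c_1>0$ such that for all $\ell\ge1$:
\begin{itemize}
\item[(i)] $\IP[s<\sigma_\ell\le t]\le Ce^{-cs^{1/3}}+Cte^{-c\ell}$ for all $s\ge0$ and $t\ge1$;
\item[(ii)] with probability at least~$c_0$, we have $\sigma_\ell>e^{c_1\ell}$ and the descendants reach~$\ell$ by time $a\ell^3$.
\end{itemize}
In particular, $\theta(p)\ge c_0$.
\end{lem}
\begin{proof}
Let $s_k=ak^3$ for $k\le\ell$, let $s_{\ell+1}=\max(t,s_\ell)$, and put $E_k=\cH(k,s_k)\cap\cV(k,s_{k+1})$. On~$E_k$, the inequality $\sigma_\ell>s_k$ implies $\sigma_\ell>s_{k+1}$. Indeed, a path from $(1,0)$ lasting until time~$s_k$ either meets the vertical crossing, or stays to its left and is joined to it by the horizontal crossing. By Lemma~\ref{l_cross}, the event $F_k=E_k\cap\dots\cap E_\ell$ satisfies
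\[
\IP[F_k^\complement]\le Ce^{-ck}+Cte^{-c\ell}.
\]
For~(i) we may assume $s\ge a$, and take the largest $k\le\ell$ with $s_k\le s$.

For~(ii), choose $c_1$ and $k_0$ so that $\IP[F_{k_0}]\ge\frac12$ when $t=e^{c_1\ell}$ and $\ell\ge k_0$. By the Harris inequality, with probability at least $\frac12e^{-s_{k_0}}$ the event $F_{k_0}$ occurs and vertex~$1$ has no cure until time~$s_{k_0}$. Then $\sigma_\ell>s_{\ell+1}$, and the surviving path meets the crossing in $\cH(\ell,s_\ell)$, which takes it to~$\ell$. For each $\ell<k_0$ the event in~(ii) is increasing and has positive probability at $p=p_1$.
\end{proof}

\begin{remark}
\label{r_pc}
Step~1 applies equally to the all-neighbour process, with the extra spread placed at the edge itself, and Lemma~\ref{l_line} yields survival in both directions of time. Hence the two processes have the same critical value on~$\Z$. By Bandt's relation, it is also the critical value for the survival of the zeros; see~\cite{B} and the introduction of~\cite{PV}. This remark is not used below.
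\end{remark}

\section{The dual process on a finite graph}
\label{s_dual}

\subsection{A long-lived dual meets the infection}
\begin{lem}
\label{l_meet}
There is a function of the form $\psi(s)=Ce^{-cs^{1/6}}$ such that for all~$G$, $x\in G$ and $s\ge0$,
\[
\IP[D_x,\ \tau_x>s]\le\psi(s).
\]
\end{lem}
\begin{proof}
Let $R$ be the largest distance from~$x$, and let $\Pi$ be a shortest path from~$x$ to a vertex at distance~$R$. Fix an integer~$K$ with $(1-c_0^2)^K\le2^{-7}$, and put $L_0=a(R+1)^3$ and $L=2KL_0$. Apply Lemma~\ref{l_line}(ii) to a shortest path: in either direction of time, the descendants of any vertex reach~$x$ within time~$L_0$ with probability at least~$c_0$. Place $J=\lfloor s/(3L)\rfloor$ disjoint intervals of length $3L$, called \emph{slabs}, in $[-s,0]$. Below, $R_0$ is a large constant.

\emph{Case 1: $R>R_0$ and $s\ge R^6$.} The \emph{box} of a slab is the product of~$\Pi$ and the middle third of the slab. A slab can fail in three ways:
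\begin{itemize}
\item[(F1)] no vertical crossing of the box starts at a point infected in~$\xi$;
\item[(F2)] the dual of~$x$ is alive throughout the slab, but no vertical crossing ends at one of its points;
\item[(F3)] the box is not crossed horizontally in both directions.
\end{itemize}
By~(G) and~(O1), on $D_x\cap\{\tau_x>s\}$ every slab fails.

Given the past of the slab, (F1) has probability at most $2^{-6}$. To see this, divide the first third into~$K$ intervals of length~$2L_0$. At the start of each, pick an infected vertex and wait at most~$L_0$ for its descendants to reach~$x$. If they do, follow the descendants within~$\Pi$ of the point of arrival. With conditional probability at least~$c_0^2$, this produces a family that lives longer than~$L_0$, and this event is decided within the interval. So all~$K$ attempts fail with probability at most~$2^{-7}$. By Lemma~\ref{l_line}(i), if $R_0$ is large, then the probability that some family has its lifetime in $(L_0,2L]$ is also at most~$2^{-7}$. A family living longer than~$2L$ provides the required crossing.

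The same argument, with time reversed and with attempts made as long as the dual is alive, shows that (F2) has probability at most~$2^{-6}$ given all marks later than the slab. The failures (F3) are independent, and have probability at most~$2^{-6}$ by Lemma~\ref{l_cross} if $R_0$ is large. Hence any~$j$ prescribed slabs all fail in one prescribed way with probability at most~$2^{-6j}$. If all slabs fail, at least $J/3$ of them do so in the same way. Therefore
\begin{equation}
\label{eq_slabs}
\IP[D_x,\ \tau_x>s]\le3\cdot2^J\cdot2^{-2J}=3\cdot2^{-J}.
\end{equation}
Since $L\le CR^3\le C\sqrt s$, this is at most $Ce^{-c\sqrt s}$.

\emph{Case 2: $R>R_0$ and $s<R^6$.} We may assume $s\ge1$. By Case~1, $\IP[D_x,\tau_x>R^6]\le Ce^{-c\sqrt s}$, so it suffices to bound $\IP[s<\tau_x\le R^6]$. Every vertex is the endpoint of a self-avoiding path with at least $R/2$ vertices, since one of the two ends of~$\Pi$ is at distance at least $R/2$ from it. At each time $j\sqrt s$, $0\le j<\lfloor\sqrt s\rfloor$, pick a vertex of the dual, if there is one, and follow its descendants within such a path.

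If $s<\tau_x\le R^6$, then all these families exist and none lives longer than~$R^6$. So either all lifetimes are at most~$\sqrt s$, or one of them lies in $(\sqrt s,R^6]$. For large~$R_0$ we have $e^{c_1R/2}\ge R^6$, and Lemma~\ref{l_line} gives
\[
\IP[s<\tau_x\le R^6]\le(1-c_0)^{\lfloor\sqrt s\rfloor}+\sqrt s\,\big(Ce^{-cs^{1/6}}+CR^6e^{-cR}\big)\le Ce^{-cs^{1/6}}.
\]

\emph{Case 3: $R\le R_0$.} Now $L$ is bounded. Condition on the cures of~$x$ in $[-s,0]$, and keep only the $J'$ slabs containing none of them. In such a slab, the infection fails to reach~$x$ during the first third with probability at most $(1-c_0)^K\le2^{-6}$, given the past. Likewise, given the later marks, the probability that the dual stays alive but fails to reach~$x$ during the last third is at most~$2^{-6}$. If both reach~$x$, then $x\in\xi_0$ by~(O1). As in~\eqref{eq_slabs}, the conditional probability of $D_x\cap\{\tau_x>s\}$ is at most $3\cdot2^{-J'}$. Finally, $J'$ is Binomial$(J,e^{-3pL})$, so $\IE[2^{-J'}]\le(1-\frac12e^{-3L})^J\le Ce^{-cs}$.
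\end{proof}

\subsection{A dual with a large range lives long}
Since $p_1<p_c\le\frac12$, we can fix $\eps>0$ with $2p_1(1+3\eps)\le1-3\eps$. For real $m\ge2$ put $T_m:=2(1+3\eps)\ln m$, so that
\begin{equation}
\label{eq_Tm}
e^{-T_m/2}=m^{-1-3\eps},\qquad e^{-pT_m}\ge m^{-1+3\eps}.
\end{equation}
Throughout this subsection, time is that of the dual.

\begin{lem}[Stars]
\label{l_star}
Let $w$ have at least $m^{1-2\eps}$ neighbours. There is an increasing event~$\cS$ with $\IP[\cS^\complement]\le Cm^{-1-2\eps}$ on which the following holds. If some neighbour of~$w$ belongs to the dual throughout an interval of length~$T_m$, then the dual is alive at time~$m^\eps$.
\end{lem}
\begin{proof}
As $1-p_1>\frac12$, there is a constant $h\in(0,1)$ with $e^{-h}(1-e^{-(1-p_1)(h-h^2)})\ge h/2$. Divide time into \emph{cells} of length~$h$, and each cell into a first part of length $h-h^2$ and a second part of length~$h^2$.

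Call a cell \emph{useful} if $w$ has no cure in it and has a spread in its first part. Cells are useful independently, each with probability at least $h/2$. Call a cell \emph{served} if some neighbour of~$w$ has a spread in its second part, and has no cure in the cell or during the time~$T_m$ after it. By~\eqref{eq_Tm}, a cell is not served with probability at most $(1-cm^{-1+3\eps})^{m^{1-2\eps}}\le e^{-cm^\eps}$.

Consider the cells contained in $[0,m^\eps+T_m]$; there are at most $Cm^\eps$ of them. Let $\cS$ be the event that all are served and that any $\lfloor T_m/h\rfloor-1$ consecutive ones include a useful cell. Then
\[
\IP[\cS^\complement]\le Cm^\eps\big(e^{-cm^\eps}+e^{-T_m/2}\big)\le Cm^{-1-2\eps}.
\]
Suppose that $\cS$ occurs and that a neighbour of~$w$ is in the dual during $[t,t+T_m]$, where $t\le m^\eps$. This interval contains a useful cell, so $w$ is in the dual during the second part of that cell. The cell is served, so some neighbour is in the dual during $[t',t'+T_m]$, where $t'\ge t+h$ is the end of the cell. Iterating proves the claim.
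\end{proof}

\begin{lem}[Pieces]
\label{l_piece}
Let $k$ be large and $u=\sqrt{\ln k}$. In any connected graph with at least~$k$ vertices, every vertex~$v$ satisfies $\IP[\tau_v>e^{cu}]\ge ce^{-u}$.
\end{lem}
\begin{proof}
If some vertex is at distance at least $u-1$ from~$v$, use Lemma~\ref{l_line}(ii). Otherwise some vertex~$w$ has degree at least $m:=e^u$; if not, the graph would have at most $\sum_{0\le i<u-1}e^{ui}<e^{u^2}=k$ vertices. By Lemma~\ref{l_line}(ii), the dual reaches a given neighbour~$y$ of~$w$ with probability at least~$c_0$. Restart time at that moment. By~\eqref{eq_Tm} and the Harris inequality, with probability at least $1/(2m)$ the vertex~$y$ has no cure for a time~$T_m$ and the event~$\cS$ of Lemma~\ref{l_star} occurs. The dual then lives for a further time $m^\eps=e^{\eps u}$.
\end{proof}

\begin{lem}
\label{l_range}
For all $G$, all $B\subset G$ and all $m\ge2$,
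\[
\IP\big[|W_B|\ge m,\ \tau_B\le1+\ln^{12}m\big]\le Cm^{-1-\eps}.
\]
\end{lem}
\begin{proof}
We may assume that $m$ is large and $n\ge m$. Put $s=1+\ln^{12}m$, $k=\lfloor m^\eps\rfloor$ and $M=m^{1-2\eps}$, and take the partition of Lemma~\ref{l_pieces}. Suppose that $W_B$ meets fewer than~$k$ pieces, and fewer than~$M$ branches of each. Then $|W_B|<k(1+(k-1)M)\le k^2M\le m$. So only two cases need to be considered.

\emph{At least $k$ pieces are visited.} Let the trial of a piece succeed if the descendants of the entrance point within the piece live longer than~$s$. Since $e^{c\sqrt{\ln k}}\ge s$ for large~$m$, Lemmas~\ref{l_trials} and~\ref{l_piece} bound the probability of this case, together with $\tau_B\le s$, by
\[
\big(1-ce^{-\sqrt{\ln k}}\big)^k\le Cm^{-2}.
\]

\emph{For some $i<k$, at least $M$ branches of the $i$-th visited piece are visited.} Fix~$i$ and restart the dual at the stopping time at which it enters that piece. We may assume that the piece has at least~$M$ branches, so that its centre~$w$ has at least~$M$ neighbours. Let the trial of a branch succeed if the descendants of the entrance point within the branch reach a given neighbour of~$w$, and this neighbour then has no cure for a time~$T_m$. By Lemma~\ref{l_line}(ii) and~\eqref{eq_Tm}, this has probability at least $c_0m^{-1+3\eps}$.

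If one trial succeeds and the event~$\cS$ of Lemma~\ref{l_star} occurs, then $\tau_B>m^\eps>s$. By Lemma~\ref{l_trials} and a union bound over~$i$, this case contributes at most
\[
k\big(e^{-c_0m^\eps}+Cm^{-1-2\eps}\big)\le Cm^{-1-\eps}.\qedhere
\]
\end{proof}

\subsection{Two error terms}
Define
\[
\Lambda:=\max_{x\in G}\ \min_{v\in G}\ \IP[v\in W_x,\ D_x],\qquad
\Delta:=\inf_{s\ge1}\big(\kappa s+\psi(s)\big)\ge\kappa .
\]
A process surviving on the half-line a.s.\ reaches every site. Restricting the dual to a shortest path from~$x$ to~$v$, we get $\theta\le\IP[v\in W_x]\le\rho_x+\IP[v\in W_x,D_x]$ for \emph{every}~$v$. Therefore
\begin{equation}
\label{eq_rho}
\rho_x\ge\theta-\Lambda .
\end{equation}
Next, (O2) and Lemma~\ref{l_meet} give
\begin{equation}
\label{eq_sym}
\IP\big[D_y\,\triangle\,\{\tau_y\le s\}\big]\le\kappa s+\psi(s)\qquad\text{for all }y\in G.
\end{equation}
So replacing $D_x,D_y$ by $\{\tau_x\le s\},\{\tau_y\le s\}$ changes their covariance by at most $4(\kappa s+\psi(s))$. The latter events are positively correlated by the Harris inequality, whence
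\begin{equation}
\label{eq_cov}
\Sigma_x\ge-4n\Delta .
\end{equation}
Finally, suppose that an infection path runs from time $-s$ to time~$1$, passing through $(y,0)$. Then $\tau_y>s$, and if $y\in\xi_0$, no regeneration can occur in $(0,1]$. By~\eqref{eq_reg} and Lemma~\ref{l_meet},
\begin{equation}
\label{eq_kappa}
\kappa\le2\,\IP[\tau_G\le s+1]+2n\psi(s)\qquad\text{for all }s\ge0.
\end{equation}

\begin{lem}
\label{l_errors}
\begin{itemize}
\item[(i)] As $n\to\infty$, we have $n(\Lambda+\Delta)\to0$, uniformly over connected graphs with~$n$ vertices.
\item[(ii)] For all sufficiently small~$p$ and all~$G$, we have $n(\Lambda+\Delta)\le Cp^{3/2}$.
\end{itemize}
\end{lem}
\begin{proof}
(i) Take $s=\ln^{12}n$ in~\eqref{eq_kappa} and apply Lemma~\ref{l_range} with $B=G$ and $m=n$. This gives $\kappa\le Cn^{-1-\eps}$, and hence
\begin{equation}
\label{eq_Delta}
n\Delta\le Cn^{-\eps/2}.
\end{equation}
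Lemma~\ref{l_range} and Lemma~\ref{l_meet} with $s=\ln^{12}m$ give
\begin{equation}
\label{eq_tail}
\IP[|W_x|\ge m,\ D_x]\le Cm^{-1-\eps}.
\end{equation}
Fix integers $m$ and~$K$. Let $Q$ be the set of vertices joined to~$x$ by a path with at most~$m$ vertices, all of degree at most~$K$; then $|Q|\le(K+1)^m$. The range is connected, so if $|W_x|\le m$ and $W_x\not\subset Q$, then the dual visits a vertex of degree larger than~$K$. During the time $K^{-1/2}$ after the first such visit, either that vertex is cured, or at most~$m$ of its neighbours have a spread. The probability of this is at most
\[
\omega(m,K):=K^{-1/2}+\IP\big[\mathrm{Bin}\big(K,1-e^{-1/(2\sqrt K)}\big)\le m\big],
\]
which tends to~$0$ as $K\to\infty$. Together with~\eqref{eq_tail}, this yields
\[
(n-|Q|)\min_v\IP[v\in W_x,\ D_x]\le\IE\big[|W_x\setminus Q|\,1_{D_x}\big]\le m\,\omega(m,K)+Cm^{-\eps}.
\]
Let $n\to\infty$, then $K\to\infty$, and then $m\to\infty$.

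(ii) Put $s=p^{-1/6}$ and $m_*=p^{-3/\eps}$. As $p\to0$, $\psi(s)$ decays faster than any power of~$p$. If $n\ge m_*$, then $n\Delta\le Cp^{3/2}$ by~\eqref{eq_Delta}. If $2\le n<m_*$, then \eqref{eq_kappa} and~\eqref{eq_easy} give
\[
n\Delta\le2ns(2ps)^n+3m_*^2s\psi(s)\le Cp^2s^3+Cp^2\le Cp^{3/2}.
\]
For $\Lambda$, average over $v\ne x$. Use~\eqref{eq_easy} and Lemma~\ref{l_meet} for $m\le m_*$, and~\eqref{eq_tail} for $m>m_*$:
\begin{align*}
(n-1)\min_v\IP[v\in W_x,\ D_x]&\le\sum_{m\ge2}\IP[|W_x|\ge m,\ D_x]\\
&\le\sum_{m\ge2}(ps)^m+m_*\psi(s)+Cm_*^{-\eps}\le Cp^{3/2}.\qedhere
\end{align*}
\end{proof}

\section{Proofs of Theorems~\ref{t_main}, \ref{t_sharp} and~\ref{t_small}}
\label{s_proofs}
For a fixed $p<p_c$ we use the previous section with $p_1=p$. For statements that are uniform in small~$p$ we use it with $p_1=p_c/2$, so that its constants are absolute.

\subsection{Proof of Theorem~\ref{t_main}}
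By Lemma~\ref{l_errors}(i), there is $n_0(p)$ such that
\begin{equation}
\label{eq_cond}
n(\Lambda+\Delta)\le p\theta/10
\end{equation}
whenever $n\ge n_0(p)$. By Lemma~\ref{l_errors}(ii) and the bound $\theta\ge c_0$, there is an absolute $p_0>0$ such that \eqref{eq_cond} holds for all graphs when $p\le p_0$.

Assume~\eqref{eq_cond}. By \eqref{eq_formulas} and~\eqref{eq_rho}, we have $\pi^c(\eta:\eta_x=0)\ge q(\theta-\Lambda)\ge q\theta-p/n$, which is the bound for~$\pi^c$. By \eqref{eq_rho}, \eqref{eq_cov} and $\kappa\le\Delta$,
\[
q\Sigma_x+(p-\kappa)\rho_x\ge p\theta-\Lambda-5n\Delta>0 .
\]
Also $q\,\IE_\mu|\xi|+\kappa\le qn+p\le n$. The second formula in~\eqref{eq_formulas} now gives
\[
\pi^d(\eta:\eta_x=0)\ge q\theta+\frac qn\big(p\theta-(n+1)\Lambda-5n\Delta\big)\ge q\theta+\frac{pq\theta}{2n},
\]
as required. \qed

\subsection{Proof of Theorem~\ref{t_sharp}}
The upper limit is at most $g(p)$: by Theorem~\ref{t_main} if $p<p_c$, and because $g(p)=1$ otherwise. For the matching lower bound, let $G$ be the path with~$n$ vertices and let $n\to\infty$.

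\paragraph{The case $p<p_c$.} Let $x$ be an endpoint. By~(O2), $\rho_x\le\IP[\tau_x>s]+\kappa s$, and $\IP[\tau_x>s]$ is at most the corresponding probability on the half-line. Since $\kappa\to0$ and $\Lambda\to0$, this and~\eqref{eq_rho} show that $\rho_x\to\theta$. By~\eqref{eq_reg}, $|\xi|\to\infty$ in $\mu$-probability, so $\beta\to0$. Hence $\pi^c(\eta:\eta_x=0)\to q\theta$.

The dual of a vertex~$y$ reaches distance~$j$ by time~$s$ with probability at most $2\,\IP[\mathrm{Poisson}(s)\ge j]$. Up to an error of this size, the event $\{\tau_y\le s\}$ depends only on the marks within distance~$j$ of~$y$. Letting $j\to\infty$ and using~\eqref{eq_sym}, we find $\limsup|\Sigma_x|/n\le4\psi(s)$ for every~$s$, so $\Sigma_x=o(n)$. As $\IE_\mu|\xi|\ge n(\theta-\Lambda)$, formula~\eqref{eq_formulas} gives $\pi^d(\eta:\eta_x=0)\to q\theta$ as well.

\paragraph{The case $p\ge p_c$.} Fix $\zeta>0$. Call $y$ \emph{exceptional} if its dual is alive at time~$s$ or has reached distance~$j$ from~$y$ by then. The dual on~$\Z$ dies out, so we can fix $s$ and~$j$, independently of~$n$, such that this has probability at most~$\zeta$. These events are independent within each residue class modulo $2j+1$. By Hoeffding's inequality, there are more than $2\zeta n$ exceptional vertices with probability at most $Ce^{-cn}$.

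Let $N[v]$ be the set created by the last regeneration before time~$0$. Every vertex of~$\xi_0$ descends from it, and so is either exceptional or within distance~$j$ of~$v$. Thus $\mu(|\xi|>3\zeta n)\le Ce^{-cn}$. By Lemma~\ref{l_thin}, under either $\pi^c$ or~$\pi^d$ there are more than $3\zeta n$ zeros with probability at most $Cq^{-1}ne^{-cn}$. Since $\zeta$ is arbitrary, the average over~$x$ of $\pi(\eta:\eta_x=1)$ tends to~$1$.

\medskip
The last assertion of the theorem follows, since there are finitely many graphs of each size and $\pi(\eta:\eta_x=0)>0$ on each of them. \qed

\subsection{Proof of Theorem~\ref{t_small}}
Enlarging~$C$, we may assume that $p$ is small. For $B\subset G$ let $u(B)=\mu(\xi\cap B=\emptyset)$. If $\xi_0\cap B=\emptyset$ and $\tau_B>s$, then $D_y\cap\{\tau_y>s\}$ occurs for some $y\in B$. Taking $s=p^{-1/3}$ in~\eqref{eq_easy} and Lemma~\ref{l_meet}, we get
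\begin{equation}
\label{eq_u}
u(B)\le(ps)^{|B|}+3\psi(s)\le Cp^{2|B|/3}\qquad\text{for }1\le|B|\le3 .
\end{equation}
In stationarity, $x$ is cured as often as it becomes infected:
\begin{equation}
\label{eq_balance}
p\big(1-u(\{x\})\big)=q\sum_{y\sim x}\big(u(\{x\})-u(\{x,y\})\big)+\kappa\,\frac{\deg x+1}{n}.
\end{equation}
Hence $u(\{x\})\le p/q+\max_{y\sim x}u(\{x,y\})\le Cp$ for every~$x$.

We now improve~\eqref{eq_u} for a pair $B=\{x,y\}$. If $n=2$, then $u(B)=0$. Otherwise let $z\notin B$ be adjacent to~$B$. Comparing the stationary flows out of and into $\{\xi\cap B=\emptyset\}$, we obtain
\[
q\big(u(B)-u(B\cup\{z\})\big)\le p\,\mu(|\xi\cap B|=1)\le p\big(u(\{x\})+u(\{y\})\big)\le Cp^2 .
\]
By~\eqref{eq_u} for triples, $u(B)\le Cp^2$. A singleton misses $x$ or~$y$, so also $\kappa\le p(u(\{x\})+u(\{y\}))\le Cp^2$, and $\beta\le\IE_\mu[p^{|\xi|}]\le\kappa+p^2\le Cp^2$. Inserting these bounds in~\eqref{eq_balance} gives
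\[
1-\rho_x=u(\{x\})=\frac p{p+q\deg x}+O(p^2)=\frac p{\deg x}+O(p^2),
\]
with absolute constants. The claim for~$\pi^c$ follows from~\eqref{eq_formulas}. Applied to long paths, together with Theorem~\ref{t_sharp}, it shows that $g(p)=2p+O(p^2)$. The claim for~$\pi^d$ then follows from Theorem~\ref{t_main}. \qed

\section{Proof of Theorem~\ref{t_density}}
\label{s_density}
Put $\zeta=h/5$. We may assume that $h<q\theta$, since otherwise the event in question is empty. In this section constants may depend on $p,d,h$, and all graphs have a spanning tree of maximal degree at most~$d$.

Any such graph~$H$ can be \emph{split} into two disjoint subgraphs $H_1,H_2$ of the same kind, which cover its vertices and have at least $|H|/(2d)$ vertices each. Indeed, take a vertex whose removal from the tree leaves components of size at most $|H|/2$, and let $H_1$ be the largest component. Consequently, if $2\le y\le|H|$, repeated splitting partitions~$H$ into parts with sizes in $[y,2dy)$.

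Let $k$ be a large constant and $b=k^{-1}\ln^2k\le1$. Let $Z_H(s)$ be the number of vertices of~$H$ whose dual within~$H$ is alive at time~$s$. With $\mu$ and~$\kappa$ taken for the graph~$H$, put
\[
\phi_H(s):=\IE\big[e^{-bZ_H(s)}\big],\qquad \Phi(H):=\IE_\mu\big[e^{-b|\xi|}\big]+\kappa .
\]
For $s\ge1$ we have
\begin{equation}
\label{eq_phi}
\phi_H(s)\le s\,\Phi(H),\qquad \Phi(H)\le3\phi_H(s)+3|H|\psi(s-1).
\end{equation}
The first inequality follows from~(O2). For the second, Lemma~\ref{l_meet} gives $\IE_\mu[e^{-b|\xi|}]\le\phi_H(s)+|H|\psi(s)$, and we bound~$\kappa$ by~\eqref{eq_kappa}, using $\IP[\tau_H\le s]=\IP[Z_H(s)=0]\le\phi_H(s)$.

\emph{Splitting.} Let $|H|\ge2dk$ and $s=|H|^{12}$. Then $\psi(s-1)\le Ce^{-c|H|^2}$, while $\phi_H(s)\ge e^{-|H|}$. For large~$k$, therefore, $\Phi(H)\le4\phi_H(s)$. Since $Z_H\ge Z_{H_1}+Z_{H_2}$ and the two summands are independent, \eqref{eq_phi} yields
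\[
\Phi(H)\le4\,\phi_{H_1}(s)\,\phi_{H_2}(s)\le4|H|^{24}\,\Phi(H_1)\,\Phi(H_2).
\]
As $|H|\le2d|H_i|$, the quantity $\Psi(H):=4(2d)^{48}|H|^{24}\Phi(H)$ satisfies
\begin{equation}
\label{eq_submult}
\Psi(H)\le\Psi(H_1)\Psi(H_2).
\end{equation}

\emph{The initial scale.} Let $k\le|H|<2dk$, and partition~$H$ into parts with sizes in $[\sqrt k,2d\sqrt k)$. Apply (O2), \eqref{eq_rho} and Lemma~\ref{l_errors}(i) to each part. They show that, for large~$k$, the dual of any vertex within its own part is alive at time~$\sqrt k$ with probability at least $\theta-\Lambda-\kappa\sqrt k\ge\theta-\zeta$. The parts are independent, and the squares of their sizes sum to at most $2d\sqrt k\,|H|$. By Hoeffding's inequality,
\[
\phi_H(\sqrt k)\le e^{-b(\theta-2\zeta)|H|}+e^{-\zeta^2\sqrt k/d}.
\]
Use~\eqref{eq_phi} with $s=\sqrt k$, and note that $\ln^2k\le b|H|\le2d\ln^2k$. For large~$k$, the first term above dominates the other terms, and $e^{b\zeta|H|}$ exceeds any fixed power of~$k$. We can thus fix~$k$ so that
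\begin{equation}
\label{eq_Psi}
\Psi(H)\le e^{-b(\theta-3\zeta)|H|}.
\end{equation}

\emph{Conclusion.} By~\eqref{eq_submult} and induction, \eqref{eq_Psi} holds whenever $|H|\ge k$. For $n\ge k$, Markov's inequality then gives $\mu(|\xi|\le(\theta-4\zeta)n)\le e^{-b\zeta n}$. The event $\{\bar\eta>g(p)+h\}$ says that there are fewer than $(q\theta-5\zeta)n$ zeros. By Hoeffding's inequality for the thinning, its $\nu$-probability is at most $e^{-b\zeta n}+e^{-2\zeta^2n}$. Its complement does not contain the all-ones configuration, so $\pi^c\ge\nu$ there, and the same bound holds for~$\pi^c$. For~$\pi^d$ use $\pi^d\le n\pi^c$. Graphs with $n<k$ are covered by enlarging~$C$. \qed

\begin{remark}
\label{r_star}
The conclusion fails for large stars, for every $p<p_c$. With probability $e^{-qs}$ the centre has no spread in $[-s,0]$. If there is also no regeneration in this interval, then only the leaves without a cure, a fraction about $e^{-ps}$ of all, can be infected at time~$0$. Now $\kappa\to0$ by Lemma~\ref{l_errors}, and $\nu(\emptyset)\to0$ by~\eqref{eq_reg}. Hence $\liminf_{n\to\infty}\pi^c(\eta:\bar\eta>1-\zeta)>0$ for every $\zeta>0$.
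\end{remark}

\appendix
\section{The stationary measures as thinnings}
\label{s_app}
\begin{proof}[Proof of Lemma~\ref{l_thin}]
Kernels act on subsets of~$G$ and are composed from left to right. Let $\mathsf T$ keep each element independently with probability~$q$, so that $\nu=\mu\mathsf T$. Define kernels $\mathsf B_v$ and~$\mathsf C_v$, which do nothing to sets not containing~$v$. On the other sets, $\mathsf B_v$ is the Bak--Sneppen update of $N[v]$, while $\mathsf C_v$ adds $N[v]$ with probability~$q$ and removes~$v$ with probability~$p$.

Bandt's relation~\cite{B} is $\mathsf C_v\mathsf T=\mathsf T\mathsf B_v$. To check it, start from a set~$S$ containing~$v$, the other case being trivial. With probability~$p$ the thinning deletes~$v$, and the outcome of $\mathsf T\mathsf B_v$ is a thinning of $S\setminus\{v\}$. Otherwise it is a thinning of $S\cup N[v]$. Thus the generators $\mathcal L_{\mathsf B}=\sum_v(\mathsf B_v-I)$ and $\mathcal L_{\mathsf C}=\sum_v(\mathsf C_v-I)$ satisfy $\mathcal L_{\mathsf C}\mathsf T=\mathsf T\mathcal L_{\mathsf B}$.

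Let $\chi$ be the law of $N[v]$ for a uniform~$v$. Stationarity of~$\mu$ means that $\mu\mathcal L_{\mathsf C}=\kappa(\delta_\emptyset-\chi)$. Applying~$\mathsf T$, we get
\[
\nu\mathcal L_{\mathsf B}=\kappa(\delta_\emptyset-\chi\mathsf T).
\]
Let $\tilde\nu$ agree with~$\nu$ on nonempty sets, and put $\tilde\nu(\emptyset)=\kappa/n$. Since $\emptyset$ is absorbing for $\mathcal L_{\mathsf B}$, we have $\tilde\nu\mathcal L_{\mathsf B}=\nu\mathcal L_{\mathsf B}$. The generator~$\mathcal L$ of the continuous-time Bak--Sneppen process adds to $\mathcal L_{\mathsf B}$ a jump from~$\emptyset$, at rate~$n$, to a set with law~$\chi\mathsf T$. Therefore
\[
\tilde\nu\mathcal L=\nu\mathcal L_{\mathsf B}+n\,\tilde\nu(\emptyset)(\chi\mathsf T-\delta_\emptyset)=0 .
\]
The total mass of~$\tilde\nu$ is $1-\beta$, so $\pi^c=\tilde\nu/(1-\beta)$. Also $\nu(\emptyset)=\IE_\mu[p^{|\xi|}]\in[\kappa,p]$. This proves the claims about $\beta$ and~$\pi^c$.

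Updates occur at rate $r(\eta)$, equal to the number of zeros if there are any, and to~$n$ otherwise. The discrete-time chain is the process observed at its updates, so $\pi^d$ is proportional to $r\pi^c$, as in \cite[Appendix~A]{PV}. Since $1\le r\le n$, we get $\pi^d\le n\pi^c$. The measure $r\tilde\nu$ has total mass $q\,\IE_\mu|\xi|+\kappa$, and it gives the event $\{\eta_x=0\}$ the mass
\[
q\rho_x+q^2\sum_{y\ne x}\mu(x,y\in\xi)=q\big(p\rho_x+q\Sigma_x+q\rho_x\IE_\mu|\xi|\big).
\]
The ratio of these two numbers is the second formula in~\eqref{eq_formulas}.
\end{proof}

\end{document}
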